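\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Small automata groups with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer three questions of Savchuk and Sidki on affine automorphisms of rooted trees. In particular, the four states of one affine automorphism of the binary tree generate an infinite Kazhdan group. We also construct a bireversible automaton with only two states that generates an infinite Kazhdan group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that some very small automata generate arithmetic groups of higher rank. We begin with the terminology. The words over a finite alphabet $X$ form a rooted tree $X^*$. An automorphism $g$ of this tree induces an automorphism $g|_w$ of the subtree below each vertex $w$, called a state of $g$. The states form the automaton of $g$, and we write $\G(g)$ for the group they generate. An automaton is reversible if for every letter $x$ the map $q\mapsto q|_x$ permutes its states. It is bireversible if both it and its inverse are reversible.

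For $X=\Z_d=\Z/d\Z$, an automorphism is affine if it acts on infinite words by $\mathbf{x}\mapsto \mathbf{x}A+\mathbf{b}$, where $A$ is an infinite upper triangular matrix. Savchuk and Sidki introduced this class in \cite{SS}. Automata of this kind have been studied mainly as a source of lamplighter groups, see \cite{AS}, \cite{BS}, \cite{GNS}. The following questions are posed in \cite[Section 5]{SS}.

\begin{enumerate}
\item Is the group generated by the automaton of an affine automorphism always finite or a finite extension of a group $\Z_d^k\wr\Z^l$?
\item When is the automaton of an affine automorphism reversible?
\item Is there an algorithm that decides whether a finite initial automaton defines an affine automorphism?
\end{enumerate}

In Section \ref{secA} we give a negative answer to the first question. For a prime $p$, let $U_m$ be the group of matrices in $SL_m(\F_p[t])$ that are upper unitriangular modulo $t$.

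\medskip
{\bf Theorem A} {\it Let $p$ be a prime and $m\geq 3$. Let $\alpha$ be the affine automorphism of the $p$-ary tree that changes a word $x_0x_1x_2\ldots$ by adding $x_k$ to $x_{k+1}$ whenever $m$ divides $k$. Then $\alpha$ has $m+p-1$ states and
$$\G(\alpha)\simeq \F_p[t]^m\rtimes U_m .$$
This group is infinite, is transitive on every level and has property (T).

On the other hand, if an affine automorphism $g$ of the binary tree has at most three states, then $\G(g)$ is finite or virtually $\Z_2^k\wr \Z$ for some $k\geq 0$.}

\medskip
An infinite group with property (T) is not amenable, so it is not a finite extension of a lamplighter group. For $p=2$ and $m=3$ the automaton is
$$a=(b,c),\qquad b=(d,d),\qquad c=(d,d)\sigma,\qquad d=(a,a),$$
where $\sigma$ exchanges the two letters. The rule defining $\alpha$ gives a counterexample over every $\Z_d$, because reduction modulo a prime divisor $p$ of $d$ maps the resulting group onto the group of Theorem A.

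The self-similarity of the group in Theorem A is not new. Up to transposition and a change of variable, it has finite index in the affine automata group of Kochloukova and Sidki \cite[Theorem B]{KS}, which is modelled on an example of Nekrashevych and Sidki \cite{NS}, and we use the same action on the tree. What we add is that this subgroup is generated by the states of a single automorphism, and that there are so few of them.

In Section \ref{secB} we determine, up to finite index, all finitely generated subgroups of the groups in the first question when $d$ is prime.

\medskip
{\bf Theorem B} {\it Let $p$ be a prime. For a finitely generated group $H$ the following are equivalent:

1) a subgroup of finite index in $H$ embeds in $\G(g)$ for some finite-state affine automorphism $g$ of the $p$-ary tree;

2) a subgroup of finite index in $H$ embeds in $\F_p[t]^m\rtimes U_m$ for some $m\geq 3$;

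3) $H$ is linear over $\F_p(t)$.}

\medskip
The other two questions are treated in Section \ref{secC}. The tails of an upper triangular matrix $A=(a_{ij})_{i,j\geq 0}$ are the sequences $(a_{k,k+1},a_{k,k+2},\ldots)$, $k\geq 0$. We call $A$ purely periodic if there is $m\geq 1$ with $a_{i+m,j+m}=a_{ij}$ for all $i,j$.

\medskip
{\bf Theorem C} {\it Let $d\geq 2$ and $X=\Z_d$.

1) The automaton of a finite-state affine automorphism $\mathbf{x}\mapsto\mathbf{x}A+\mathbf{b}$ is reversible if and only if $A$, $\mathbf{b}$ and all tails of $A$ are purely periodic.

2) It can be decided in polynomial time whether a finite invertible initial automaton over $X$ defines an affine automorphism.}

\medskip
Theorem A raises the problem of how few states an automaton generating an infinite Kazhdan group can have. The first bireversible automata generating such groups are due to Glasner and Mozes \cite{GM}. Caprace and Vast \cite{CV} have recently obtained bireversible automata from affine arithmetic groups. An automaton with one state generates a finite cyclic group, so the following result, proved in Section \ref{secD}, is best possible.

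\medskip
{\bf Theorem D} {\it There is a bireversible automaton with two states, over an alphabet of $21$ letters, that generates a group isomorphic to a cocompact lattice in $PGL_3(\F_2((t)))$. In particular, this group is infinite and has property (T).}

\medskip
By a theorem of Klimann \cite{Kl}, the same two states generate a free semigroup. The lattice itself is known. It is the Cartwright--Steger lattice \cite{CS} extended by a group of order $21$; see also \cite{LSV}, and \cite{KMW} for chamber transitive groups on this building. The passage from a group that is arithmetic at two places to a bireversible automaton follows \cite{GM}. The number of states drops to two because we work with the Cayley graph of out-degree two formed by the pointed chambers of the building.

Over the binary alphabet, all groups generated by automata with two states are soluble \cite{GNS}. Hence the least number of states of a binary automaton that generates an infinite Kazhdan group is three or four. We do not decide which.

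\section{Preliminaries}

\subsection{Preliminaries on self-similar actions and affine automorphisms}

Groups act on $X^*$ on the right, so $(xw)^g=x^g\,w^{g|_x}$ for $x\in X$, $w\in X^*$, and
\begin{equation}\label{cocycle}
x^{gh}=(x^g)^h,\qquad (gh)|_x=g|_x\,h|_{x^g}.
\end{equation}
Conversely, an action of a group $G$ on $X$, together with maps $g\mapsto g|_x\in G$ satisfying (\ref{cocycle}), defines recursively an action of $G$ on $X^*$.

Let $X=\Z_d$. Infinite words are row vectors indexed by $0,1,2,\ldots$, and $\mathbf{e}_0=(1,0,0,\ldots)$. If $A$ is upper triangular with units on the diagonal, we write $\pi_{A,\mathbf{b}}$ for the automorphism $\mathbf{x}\mapsto\mathbf{x}A+\mathbf{b}$. It determines its linear part $A$ and its translation part $\mathbf{b}$.

Let $\partial$ delete the first entry of a vector, and the first row and column of a matrix. On upper triangular matrices $\partial$ is multiplicative. Let $r(A)=(a_{01},a_{02},\ldots)$, so that the tails of $A$ are the vectors $r(\partial^kA)$. We use two facts from \cite[Section 3]{SS}. First,
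\begin{equation}\label{state}
\pi_{A,\mathbf{b}}|_x=\pi_{\partial A,\ \partial\mathbf{b}+x\,r(A)}\qquad\hbox{for } x\in X.
\end{equation}
Second, $\pi_{A,\mathbf{b}}$ is finite-state if and only if the sequence of matrices $\partial^kA$, every row of $A$ and the vector $\mathbf{b}$ are eventually periodic.

\subsection{Preliminaries on property (T)}

We need the following standard results, for which we refer to \cite[Chapter 1]{BHV}.

\begin{theorem}\label{T}
Let $K$ be a local field and $m\geq 3$.

1) The groups $PGL_m(K)$ and $K^m\rtimes SL_m(K)$ have property (T).

2) Property (T) passes to lattices, and so to subgroups of finite index in discrete groups.

3) For $K=\F_p((t^{-1}))$, the group $SL_m(\F_p[t])$ is a lattice in $SL_m(K)$.
\end{theorem}

\subsection{Preliminaries on the building of $PGL_3$}\label{building}

For details see \cite[Section 6.9]{AB}. Let $K$ be a non-archimedean local field with uniformizer $\ell$ and residue field $\F_q$. The vertices of the building of $PGL_3(K)$ are the homothety classes $[L]$ of lattices $L\subset K^3$. The group $PGL_3(K)$ acts on them faithfully and transitively, with compact open stabilizers. This action is written on the left.

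We call $[L']$ a successor of $[L]$ if it has a representative $L'\subset L$ of index $q$. Every vertex has $q^2+q+1$ successors. After scaling, any lattice lies in a given one with quotient of finite length. So every vertex can be reached from every other one by passing repeatedly to successors.

A pointed chamber is a triple $(L_0,L_1,L_2)$ of lattices with
$$L_0\supsetneq L_1\supsetneq L_2\supsetneq \ell L_0,$$
taken up to simultaneous homothety. Its rotation is $(L_1,L_2,\ell L_0)$. Any two chambers of a building are joined by a gallery. Hence any two pointed chambers are joined by a sequence of rotations and changes of the middle lattice.

\section{Affine automata with property (T): proof of Theorem A}\label{secA}

Fix $p$ and $m\geq 3$. For $i\in\Z/m\Z$ let $s_i=\pi_{A_i,0}$ be the automorphism that adds $x_k$ to $x_{k+1}$ for all $k\equiv i \pmod m$. Thus $\alpha=s_0$. Let $\tau$ be the translation by $\mathbf{e}_0$.

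\begin{lemma}\label{states}
The automorphism $\alpha$ has $m+p-1$ states, and $\G(\alpha)=\langle\tau,s_0,\ldots,s_{m-1}\rangle$.
\end{lemma}

\begin{proof}
We have $\partial A_i=A_{i-1}$, $r(A_0)=\mathbf{e}_0$ and $r(A_i)=0$ for $i\neq 0$. By (\ref{state}), for $x,y\in\F_p$,
$$s_0|_x=s_{m-1}\tau^x,\qquad (s_{m-1}\tau^x)|_y=s_{m-2},\qquad s_i|_y=s_{i-1}\ \ (i\neq 0).$$
So the states are $s_0,\ldots,s_{m-2}$ and the $p$ elements $s_{m-1}\tau^x$. They are pairwise different.
\end{proof}

Identify infinite words with row vectors in $\F_p[[t]]^m$ by
\begin{equation}\label{ident}
x_0x_1x_2\ldots\ \longmapsto\ \Big(\sum_k x_{mk}t^k,\ \ldots,\ \sum_k x_{mk+m-1}t^k\Big).
\end{equation}
We index the coordinates by $0,\ldots,m-1$. Write $E_{ij}$ for the matrix units and $e_{ij}(f)=I+fE_{ij}$. Then $s_i$ is right multiplication by $e_{i,i+1}(1)$ for $0\leq i\leq m-2$, and $s_{m-1}$ is right multiplication by $e_{m-1,0}(t)$. These are the simple root elements of affine type $\widetilde A_{m-1}$. The next lemma is well known in the theory of Kac--Moody groups, and we include a direct proof.

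\begin{lemma}\label{gen}
The matrices $e_{01}(1),\ldots,e_{m-2,m-1}(1),e_{m-1,0}(t)$ generate $U_m$.
\end{lemma}

\begin{proof}
Let $E\leq U_m$ be the group they generate.

\medskip
{\bf Claim 1} $E$ contains every elementary matrix that lies in $U_m$.

\medskip
{\bf Proof of Claim 1} For integers $a<b$ with different residues $i,j\in\{0,\ldots,m-1\}$ modulo $m$, set
$$\varepsilon(a,b)=e_{ij}\big(t^{\lfloor b/m\rfloor-\lfloor a/m\rfloor}\big).$$
These are the matrices $e_{ij}(t^k)$ with $k\geq 0$ if $i<j$, and $k\geq 1$ if $i>j$. So it suffices to prove that $\varepsilon(a,b)\in E$. We induct on $b-a$. For $b=a+1$ we have a generator.

If $b-a\geq 2$, there is $c$ with $a<c<b$ that is congruent to neither $a$ nor $b$. Indeed $c=a+1$ works unless $b\equiv a+1$, and in that case $c=a+2$ works because $m\geq 3$. Then $\varepsilon(a,b)=[\varepsilon(a,c),\varepsilon(c,b)]\in E$. This proves Claim 1.

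\medskip
In particular $E$ contains all upper unitriangular matrices over $\F_p$.

\medskip
{\bf Claim 2} $E$ contains $g\,e_{kl}(f)\,g^{-1}$ for all $g\in SL_m(\F_p)$, $k\neq l$ and $f\in t\F_p[t]$.

\medskip
{\bf Proof of Claim 2} Such a matrix has the form $I+fuv$, where $u$ is a non-zero column and $v$ a non-zero row over $\F_p$, with $vu=0$. Conjugation by an upper unitriangular matrix $h$ over $\F_p$ preserves $E$ and replaces $(u,v)$ by $(hu,vh^{-1})$.

Let $i$ be the last index with $u_i\neq0$. After one such conjugation we may assume that $u_i$ is the only non-zero entry of $u$. Then $v_i=0$. Let $j\neq i$ be the first index with $v_j\neq 0$, and set $h=I+\sum_{n>j}(v_n/v_j)E_{jn}$. Then $hu=u$, and $v_j$ is the only non-zero entry of $vh^{-1}$. Our matrix has become $e_{ij}(u_iv_jf)$, which lies in $E$ by Claim 1. This proves Claim 2.

\medskip
Let $N\leq E$ be generated by the matrices of Claim 2. It is normalized by $SL_m(\F_p)$, so $N\cdot SL_m(\F_p)$ is a group. This group contains all elementary matrices, hence equals $SL_m(\F_p[t])$ by the Euclidean algorithm. Since $N$ is trivial modulo $t$, it is the whole kernel of reduction modulo $t$. Thus $E$ contains this kernel and the upper unitriangular matrices over $\F_p$, that is, $E=U_m$.
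\end{proof}

\begin{theorem}
We have $\G(\alpha)\simeq\F_p[t]^m\rtimes U_m$. This group is transitive on every level and has property (T).
\end{theorem}

\begin{proof}
By Lemmas \ref{states} and \ref{gen}, $\G(\alpha)=W\rtimes U_m$, where $W\subseteq\F_p[t]^m$ is the smallest $U_m$-invariant subgroup containing $(1,0,\ldots,0)$. Applying the matrices $e_{0j}(t^k)$ with $k\geq 0$, and then $e_{10}(t^k)$ with $k\geq 1$, we see that $W=\F_p[t]^m$. The translations by $W$ are already transitive on every level.

Let $K=\F_p((t^{-1}))$. As $\F_p[t]$ is a cocompact lattice in $K$, Theorem \ref{T} shows that $\F_p[t]^m\rtimes SL_m(\F_p[t])$ is a lattice in $K^m\rtimes SL_m(K)$ and has property (T). The group $\G(\alpha)$ has finite index in it.
\end{proof}

The following lemma completes the proof of Theorem A.

\begin{lemma}
Let $g=\pi_{A,\mathbf{b}}$ be an affine automorphism of the binary tree with at most three states. Then $G=\G(g)$ is finite or virtually $\Z_2^k\wr\Z$ for some $k\geq 0$.
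\end{lemma}

\begin{proof}
We first find a subgroup $G_0$ of finite index in $G$ that is an extension of an elementary abelian $2$-group by a cyclic group. Let $l$ and $n$ be the least preperiod and the least period of the sequence $\partial^kA$. By (\ref{state}), the states of $g$ have exactly $l+n$ different linear parts.

Suppose that $n=1$, and let $G_0$ be the stabilizer of level $l$. The map $\pi_{C,\mathbf{c}}\mapsto\partial^lC$ is a homomorphism from $G$ to the cyclic group $\langle\partial^lA\rangle$. An element of $G_0$ in the kernel is determined by its states on level $l$, and these are translations. So $G_0$ is as required.

Suppose that $n\geq 2$. Then $A\neq I$, and the diagonal entries of $A$ equal $1$, so some $C=\partial^kA$ has $r(C)\neq 0$. By (\ref{state}) there are two states with linear part $B=\partial C$ whose translation parts differ by $r(C)$. Hence $l+n+1\leq 3$. Thus $l=0$, $n=2$, $\partial B=C$, and only one state has linear part $C$.

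Both states with linear part $B$ must pass to this one state on both letters. By (\ref{state}) this gives $r(B)=0$ and $\partial r(C)=0$, so $r(C)=\mathbf{e}_0$. Therefore $C$ adds $x_j$ to $x_{j+1}$ for even $j$, and $B$ does so for odd $j$. Both are involutions, so $\langle BC\rangle$ has finite index in $\langle B,C\rangle$. We take for $G_0$ the group of elements of $G$ with linear part in $\langle BC\rangle$.

In both cases $G_0$ is finitely generated. If its cyclic quotient is finite, then $G_0$ is finite. Otherwise $G_0=M\rtimes\Z$, where $M$ is a finitely generated module over the principal ideal domain $\F_2[\Z]$. Such a module has a free submodule of finite index, say of rank $k$. Hence $G_0$ is virtually $\Z_2^k\wr\Z$.
\end{proof}

\section{Subgroups of affine automata groups: proof of Theorem B}\label{secB}

By Theorem A, 2) implies 1). The next two lemmas show that 1) implies 3) and that 3) implies 2). We use that linearity over a given field passes from a subgroup of finite index to the whole group, by induction of representations.

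\begin{lemma}
If $g=\pi_{A,\mathbf{b}}$ is a finite-state affine automorphism of the $p$-ary tree, then $\G(g)$ is linear over $\F_p(t)$.
\end{lemma}

\begin{proof}
Choose $l\geq 0$ and $m\geq 1$ with $\partial^{l+m}A=\partial^lA$, and use (\ref{ident}) with this $m$. Let $\pi_{B,\mathbf{c}}$ be a state of $g$ at a vertex of level at least $l$. Since $\partial^mB=B$, the matrix $B$ commutes with multiplication by $t$, and so acts as an element of $GL_m(\F_p[[t]])$. The rows of $B$ and the vector $\mathbf{c}$ are eventually periodic, so all the power series involved are rational. Hence these states generate a subgroup $P$ of
$$\F_p(t)^m\rtimes GL_m(\F_p(t))\leq GL_{m+1}(\F_p(t)).$$
By (\ref{cocycle}), the states on level $l$ of all elements of $\G(g)$ lie in $P$. So the stabilizer of level $l$, which has finite index in $\G(g)$, embeds in the direct product of $p^l$ copies of $P$.
\end{proof}

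\begin{lemma}
Every finitely generated subgroup $H$ of $GL_n(\F_p(t))$ has a subgroup of finite index that embeds in $U_m$ for some $m\geq 3$.
\end{lemma}

\begin{proof}
We have $H\leq GL_n(R)$, where $R=\F_p[t,1/f]$ for some monic non-constant $f\in\F_p[t]$. Set $y=t+1/f$. Then $R=\F_p[y][t]$, and $(t-y)f(t)+1=0$ is a monic equation for $t$ over $\F_p[y]$. Thus $R$ is a finitely generated torsion-free module over the polynomial ring $\F_p[y]$, and so it is free.

Consequently $H$ embeds in $GL_N(\F_p[y])$ for some $N\geq 1$, and then in $SL_{N+2}(\F_p[y])$ by $h\mapsto \mathrm{diag}(h,\det h^{-1},1)$. The latter group contains a copy of $U_{N+2}$ of finite index.
\end{proof}

\section{Reversibility and recognition of affine automata: proof of Theorem C}\label{secC}

A vector or a matrix is purely periodic precisely when it is fixed by a positive power of $\partial$. Hence $\partial$ is injective on purely periodic vectors and on purely periodic matrices. The purely periodic vectors form a $\partial$-invariant group under addition.

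\begin{lemma}
The automaton of a finite-state automorphism $g=\pi_{A,\mathbf{b}}$ is reversible if and only if $A$, $\mathbf{b}$ and all vectors $r(\partial^kA)$ are purely periodic.
\end{lemma}

\begin{proof}
Suppose that the automaton is reversible. By (\ref{state}), the letter $0$ sends a state $\pi_{B,\mathbf{c}}$ to $\pi_{\partial B,\partial\mathbf{c}}$. This is a permutation of a finite set, so both parts of every state are purely periodic. In particular $A$ and $\mathbf{b}$ are. So is $r(\partial^kA)$, since it is the difference of the translation parts of $g|_{0^k1}$ and $g|_{0^k0}$.

Conversely, suppose that the condition holds. By (\ref{state}) and induction on the level, both parts of every state are purely periodic. Let $\pi_{B,\mathbf{c}}$ and $\pi_{B',\mathbf{c}'}$ be states with $\pi_{B,\mathbf{c}}|_x=\pi_{B',\mathbf{c}'}|_x$. Then $\partial B=\partial B'$, so $B=B'$. Now (\ref{state}) gives $\partial\mathbf{c}=\partial\mathbf{c}'$, so $\mathbf{c}=\mathbf{c}'$. Hence every letter acts injectively on the finite set of states.
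\end{proof}

\begin{lemma}
Given an invertible automaton over $\Z_d$ with $n$ states and an initial state $g$, one can decide in time polynomial in $n$ and $d$ whether $g$ is affine.
\end{lemma}

\begin{proof}
An additive map of infinite words that comes from a tree automorphism acts on each level by an invertible triangular matrix, and these matrices are compatible. So $g$ is affine if and only if $\mathbf{x}\mapsto\mathbf{x}^g-\mathbf{0}^g$ is additive, that is,
\begin{equation}\label{add}
(u+v)^g+(0^k)^g=u^g+v^g
\end{equation}
for all $k$ and all words $u,v$ of length $k$.

Consider the directed graph on the $n^4$ quadruples of states with edges
$$(q_1,q_2,q_3,q_4)\longrightarrow(q_1|_{x+y},\,q_2|_0,\,q_3|_x,\,q_4|_y),\qquad x,y\in\Z_d.$$
Compare the two sides of (\ref{add}) letter by letter. The identity holds for all words if and only if $(x+y)^{q_1}+0^{q_2}=x^{q_3}+y^{q_4}$ for all letters $x,y$ and all quadruples reachable from $(g,g,g,g)$. This is checked by a search of the graph.
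\end{proof}

\section{A Kazhdan automaton with two states: proof of Theorem D}\label{secD}

Let $\cO=\F_8[z^{\pm1}]$ be the ring of skew Laurent polynomials with $zc=c^2z$ for $c\in\F_8$. Its centre is $\F_2[t^{\pm1}]$, where $t=z^3$. By the Euclidean algorithm, $\cO$ is a domain in which every right ideal is principal. The same then holds after inverting a central element. The units of $\cO$ are the monomials $cz^k$ with $c\neq0$.

The ring $D=\cO\otimes_{\F_2[t^{\pm1}]}\F_2(t)$ is a cyclic division algebra of degree $3$. Let $\ell\neq t$ be an irreducible polynomial in $\F_2[t]$, and let $K_\ell$ be the $\ell$-adic completion of $\F_2(t)$. Since $\F_8[t]$ is unramified over $\F_2[t]$ and $t$ is a unit modulo $\ell$, the ring $\cO/\ell\cO$ is central simple of degree $3$ over the finite field $\F_2[t]/(\ell)$. So it is a matrix algebra. Lifting idempotents, we identify the $\ell$-adic completion of $\cO$ with $\mathrm{End}(V_\ell)$, where $V_\ell$ is the standard lattice in $K_\ell^3$. In this way $D^\times/\F_2(t)^\times$ embeds in $PGL_3(K_\ell)$.

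We use the two polynomials
$$\lambda=t+1,\qquad \mu=t^2+t+1,$$
with residue fields $\F_2$ and $\F_4$. Let
$$M\leq\Gamma\leq\Lambda$$
be the images in $D^\times/\F_2(t)^\times$ of the groups of units of $\cO$, $\cO[1/\lambda]$ and $\cO[1/(\lambda\mu)]$ respectively. The group $M=\cO^\times/\langle t\rangle$ has order $21$.

\begin{lemma}\label{trans}
The group $\Gamma$ is transitive on the vertices of the building of $PGL_3(K_\lambda)$, and the stabilizer of $[V_\lambda]$ is $M$. The group $\Lambda$ is transitive on the vertices of the building of $PGL_3(K_\mu)$, and the stabilizer of $[V_\mu]$ is $\Gamma$.
\end{lemma}

\begin{proof}
Let $(R,\ell)$ be $(\cO,\lambda)$ or $(\cO[1/\lambda],\mu)$, and let $V=V_\ell$. Note that $R/\ell^kR=\mathrm{End}(V/\ell^kV)$ for all $k$.

Every vertex is represented by a lattice $L$ with $\ell^kV\subseteq L\subseteq V$ for some $k$. The right ideal $J=\{h\in R\mid hV\subseteq L\}$ is principal, say $J=gR$. It contains $\ell^k$, so $g$ is a unit of $R[1/\ell]$. The submodule $L/\ell^kV$ is a sum of images of endomorphisms of $V/\ell^kV$. Hence $L=JV=gV$, which proves transitivity.

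If a unit $g$ of $R[1/\ell]$ fixes $[V]$, then $gV=V$ after multiplying $g$ by a power of $\ell$. Thus $g$ and $g^{-1}$ lie in $R[1/\ell]\cap\mathrm{End}(V)=R$. Conversely, units of $R$ preserve $V$.
\end{proof}

So $\Gamma$ acts on the vertices of the first building transitively and with finite stabilizers. It is therefore a cocompact lattice in $PGL_3(K_\lambda)\simeq PGL_3(\F_2((t)))$. It is infinite, and it has property (T) by Theorem \ref{T}.

Let $\cC$ be the set of pointed chambers of the building of $PGL_3(K_\lambda)$.

\begin{lemma}\label{regular}
The group $\Gamma$ acts simply transitively on $\cC$.
\end{lemma}

\begin{proof}
By Lemma \ref{trans} it suffices to show that $M$ acts simply transitively on the $21$ complete flags of $V_\lambda/\lambda V_\lambda\simeq\F_2^3$. The simple algebra $\cO/\lambda\cO$ acts on $\F_8$, with $c$ acting by multiplication and $z$ by squaring. So $V_\lambda/\lambda V_\lambda\simeq\F_8$ as a module, and $M$ acts faithfully, by the maps $x\mapsto cx^{2^k}$. The stabilizer of a flag in $GL_3(\F_2)$ has order $8$, while $|M|=21$. Hence $M$ acts freely on the $21$ flags, and so transitively.
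\end{proof}

We make $\cC$ into a directed graph. Given $(L_0,L_1,L_2)\in\cC$, the quotient $L_0/L_2$ is a plane over $\F_2$. So exactly two lattices $L_1'\neq L_1$ lie strictly between $L_0$ and $L_2$. For each of them we draw an arrow
$$(L_0,L_1,L_2)\longrightarrow(L_1',L_2,\lambda L_0).$$
The arrows are preserved by $PGL_3(K_\lambda)$, and in particular by $\Lambda$. Fix $c_0\in\cC$ and set
$$Q=\{q\in\Gamma\mid c_0\longrightarrow qc_0\}.$$
This will be the set of states.

\begin{lemma}\label{Q}
The set $Q$ has two elements and generates $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular}, $|Q|=2$ and $\cC$ is the Cayley graph of $\Gamma$ with respect to $Q$. We must show that it is connected as an undirected graph.

Two pointed chambers that differ only in the middle lattice have arrows to a common target, namely the one given by the third lattice between $L_0$ and $L_2$. So a change of the middle lattice preserves the connected component. Moreover, for $L_1'\neq L_1$ there is an arrow $(L_0,L_1',L_2)\to(L_1,L_2,\lambda L_0)$. So rotation preserves the connected component too. By Section \ref{building} there is only one component.
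\end{proof}

We now define the alphabet. Let $\Delta$ be the stabilizer of $c_0$ in $\Lambda$. By Lemma \ref{regular},
\begin{equation}\label{factor}
\Lambda=\Gamma\Delta,\qquad \Gamma\cap\Delta=1.
\end{equation}
Let $o=[V_\mu]$ and set
$$Y=\{y\in\Lambda\mid y^{-1}o\hbox{ is a successor of }o\},\qquad X=Y\cap\Delta.$$
Since $\Gamma$ fixes $o$, we have $\Gamma Y\Gamma=Y$. By (\ref{factor}), every element of $Y$ is uniquely a product $\gamma x$ with $\gamma\in\Gamma$ and $x\in X$. Hence, by Lemma \ref{trans}, the map $x\mapsto x^{-1}o$ is a bijection from $X$ to the set of successors of $o$. In particular $|X|=4^2+4+1=21$.

For $x\in X$ and $\gamma\in\Gamma$ we have $x\gamma\in Y$. We define $\gamma|_x\in\Gamma$ and $x^\gamma\in X$ by
\begin{equation}\label{rec}
x\,\gamma=\gamma|_x\;x^\gamma .
\end{equation}
By uniqueness of the factorization, the identities (\ref{cocycle}) hold. So (\ref{rec}) defines a self-similar action of $\Gamma$ on $X^*$. On the stabilizer of a letter $x$, the map $\gamma\mapsto\gamma|_x$ is the virtual endomorphism $\gamma\mapsto x\gamma x^{-1}$.

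The following result completes the proof of Theorem D.

\begin{theorem}
The action of $\Gamma$ on $X^*$ is faithful, and $Q$ is the set of states of a bireversible automaton that generates $\Gamma$.
\end{theorem}

\begin{proof}
Suppose that $\gamma$ fixes a word $w=x_1\ldots x_n$. Iterating (\ref{rec}) gives
$$x_n\cdots x_1\,\gamma=\gamma|_w\;x_n\cdots x_1$$
in $\Lambda$. Since $\gamma|_w$ fixes $o$, the element $\gamma$ fixes the vertex $x_1^{-1}\cdots x_n^{-1}o$.

As $x_n$ runs through $X$, this vertex runs through all successors of $x_1^{-1}\cdots x_{n-1}^{-1}o$. So every vertex of the building of $PGL_3(K_\mu)$ arises from some word. If $\gamma$ fixes all words, then it fixes all vertices, and $\gamma=1$. Thus the action is faithful.

Let $q\in Q$ and $x\in X$. Both $x$ and $x^q$ fix $c_0$, so (\ref{rec}) gives $q|_x\,c_0=xq\,c_0$. Applying $x$ to the arrow $c_0\to qc_0$, we obtain an arrow $c_0\to q|_x\,c_0$. Hence $q|_x\in Q$, and $Q$ is the set of states of an invertible automaton. By Lemma \ref{Q} this automaton has two states and generates $\Gamma$.

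Finally, let $\gamma,\delta\in\Gamma$ satisfy $\gamma|_x=\delta|_x$ for some $x\in X$. By (\ref{rec}) and (\ref{factor}),
$$\gamma^{-1}\delta=(x\gamma)^{-1}(x\delta)=(x^\gamma)^{-1}x^\delta\in\Gamma\cap\Delta=1.$$
So every letter acts injectively on $Q$, and also on the set $Q^{-1}$ of states of the inverse automaton. Therefore the automaton is bireversible.
\end{proof}

\end{document}
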